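\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\mA}{\mathcal A}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Ancient solutions for cutoff soft potentials]{Ancient Solutions of the homogeneous Boltzmann equation with cutoff soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that the only nonnegative solutions of the spatially homogeneous Boltzmann equation which have finite energy and exist for all negative times are the equilibria. This conjecture is proved here, in three dimensions, for two families of soft potentials with angular cutoff. The first consists of the kernels which are bounded and decay like $|v-v_*|^\gamma$, with any $-4<\gamma<0$. The second consists of the power laws $|v-v_*|^\gamma$ with $-\gamma_0\leq\gamma<0$, where $\gamma_0>0$ depends only on the angular kernel. The solutions are arbitrary measures of finite energy, and nothing is assumed about their entropy or their higher moments. The proof rests on two maximum principles on the negative time axis, one for the mass in shells of large velocities and the other for a Riesz potential of the solution. For the remaining power laws with $\gamma\geq-2$, uniform bounds are obtained for all moments, and the conjecture is reduced to a bound on the collision rate.
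\end{abstract}

\maketitle

\section{Introduction}

The spatially homogeneous Boltzmann equation describes the relaxation of the velocity distribution of a dilute gas towards a Maxwellian. One expression of its irreversibility is that a solution, when followed backward in time, is expected to leave the class of nonnegative distributions. A nonnegative solution which exists for all negative times is called \emph{ancient}, and one which exists for all real times is called \emph{eternal}. The conjecture on eternal solutions, discussed by Villani in \cite{Villani}, asserts that such a solution is stationary whenever its energy is finite.

For Maxwell molecules, Bobylev and Cercignani \cite{BC1,BC2} constructed nonstationary eternal solutions of infinite energy, so that the assumption on the energy cannot be dropped. They also proved the conjecture, in that case, for solutions with finite moments of all orders. For hard potentials with angular cutoff, the conjecture was proved by Lu and Mouhot \cite{LM}, as a consequence of a rate of convergence to equilibrium which depends only on the conserved quantities. For the inhomogeneous equation in the whole space, on the other hand, there are many eternal solutions \cite{BGGL}.

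For soft potentials no such uniform rate is available, since fast particles collide rarely and the convergence to equilibrium can be arbitrarily slow \cite{CCL}. Moreover, the equation does not create moments and, under angular cutoff, it does not remove singularities in finite time. The theory of the long-time behavior \cite{TV,DM,CCL} starts from bounds on the initial datum, and an ancient solution has no initial datum. In principle, as $t\to-\infty$, its energy could escape to infinite velocities, its mass could concentrate on small sets, and its entropy could diverge. Our aim is to rule out these possibilities. We are not aware of an earlier proof of the conjecture for any cutoff soft potential.

Our main result (Theorem \ref{main}) proves the conjecture, in the class of measure solutions, for all bounded kernels of the form \eqref{kernel} decaying like $|v-v_*|^\gamma$ with $-4<\gamma<0$. These include the mollified soft potentials $(1+|v-v_*|)^\gamma$, of the type studied in \cite{TV,DM}. It also proves the conjecture for the singular power laws $|v-v_*|^\gamma$ with $-\gamma_0\leq\gamma<0$. We do not reach all power laws. The number $\gamma_0$ given by the proof is small; for $-2\leq\gamma<-\gamma_0$ our conclusion is conditional; and the power laws with $\gamma<-2$ are not treated.

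The argument is organized as follows. We first show that an ancient solution has moments of all orders, uniformly in time (Lemma \ref{tails}). Here the softness of the potential works in our favor. A shell of large velocities is fed mainly by faster particles, and these collide less often than the particles of the shell. As a result, the Povzner constant \cite{Povzner,Bobylev} which governs the supremum in time of the mass of the shell is that of order $2+|\gamma|$, which is less than one, although only the moment of order $2$ is known to be bounded.

We then isolate a hypothesis on the collision rate (Definition \ref{hypH}) and prove that an ancient solution satisfying it is a Maxwellian (Theorem \ref{rigidity}). This part uses three known ideas: the integrability of the iterated gain term, as in Abrahamsson \cite{Abrahamsson}, Mouhot and Villani \cite{MV} and \cite{LM}; a proof of the entropy identity by monotone convergence, in the spirit of Lu \cite{Lu}; and the compactness of the gain term, due to Lions \cite{Lions}. Finally, we verify the hypothesis for the two families of kernels, by means of a differential inequality for a Riesz potential of small order (Lemma \ref{potential}).

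\section{Basic Tools}

In this section we fix the class of kernels, prove an estimate for averages over spheres, and recall the classical facts that are used later.

\subsection{The collision kernel}

For $v,v_*\in\R^3$ and $\sigma\in\Sph$, we write $z=v-v_*$, $\cos\theta=\sigma\cdot z/|z|$, and
\[
v'=\frac{v+v_*}{2}+\frac{|z|}{2}\sigma,\qquad v_*'=\frac{v+v_*}{2}-\frac{|z|}{2}\sigma .
\]
Thus,
\begin{equation}\label{geometry}
|v'-v_*|=|z|\cos(\theta/2),\qquad |v_*'-v_*|=|z|\sin(\theta/2).
\end{equation}
Throughout this work, the kernel is
\begin{equation}\label{kernel}
B=\Phi(|z|)\,b(\cos\theta),
\end{equation}
where $b$ and $\Phi$ satisfy the following assumptions.
\begin{itemize}
\item[(a)] The function $b$ is bounded, measurable and positive almost everywhere. Without loss of generality, it is even and $\int_{\Sph}b\rd\sigma=1$.
\item[(b)] The function $\Phi$ is continuous and positive on $(0,\infty)$, and $r^{-\gamma}\Phi(r)\to1$ as $r\to\infty$, for some $\gamma\in(-4,0)$. On $(0,1]$, $\Phi(r)$ is bounded away from zero and $r^2\Phi(r)$ is bounded.
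\end{itemize}
Collisions with $z=0$ have no effect, and we set $\Phi(0)=1$. It follows from (b) that
\begin{equation}\label{Phibounds}
\Phi(r)\geq c(1+r)^\gamma,\qquad r^2\Phi(r)\leq C(1+r)^{2+\gamma},\qquad\forall r\geq0.
\end{equation}

Given a function $\varphi$ on $\R^3$, we define
\[
\mA\varphi(v,v_*)=\frac12\int_{\Sph}B\,\big[\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)\big]\rd\sigma.
\]
Taylor's formula at the midpoint of $v$ and $v_*$ gives
\begin{equation}\label{taylor}
|\mA\varphi(v,v_*)|\leq\tfrac14\Phi(|z|)|z|^2\sup\|D^2\varphi\|,
\end{equation}
where the supremum is taken over the ball with diameter $[v,v_*]$. We also have $|\mA\varphi|\leq2\Phi(|z|)\sup|\varphi|$. Hence $\mA\varphi$ is bounded for every $\varphi\in C_b^2(\R^3)$.

\subsection{Averages over spheres}

We denote by $\omega_{v,v_*}$ the uniform probability measure on the sphere with diameter $[v,v_*]$, and by $|A|$ the Lebesgue measure of a set $A$. The next lemma expresses that two successive collisions produce a density.

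\begin{lem}\label{spheres}
Let $\omega$ be the uniform probability measure on a sphere of diameter at least $\delta>0$. Then, for every $v_*\in\R^3$ and every Borel set $A$,
\[
\int_{|v-v_*|\geq\delta}\omega_{v,v_*}(A)\,\omega(\mathrm dv)\leq\frac1{\pi\delta^2}\int_A\frac{\mathrm dy}{|y-v_*|}\leq C\delta^{-2}|A|^{2/3}.
\]
\end{lem}

\begin{proof}
Let $\chi\geq0$ be continuous with compact support. Since $(y-v)\cdot(y-v_*)=|y-(v+v_*)/2|^2-|z|^2/4$, polar coordinates give
\[
\pi|z|\int\chi\rd\omega_{v,v_*}=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int\chi(y)\one_{\{|(y-v)\cdot(y-v_*)|<\varepsilon\}}\rd y.
\]
The projection of $\omega$ on any line is uniform on an interval of length at least $\delta$. Therefore, for $y\neq v_*$,
\[
\omega\{v:|(y-v)\cdot(y-v_*)|<\varepsilon\}\leq\frac{2\varepsilon}{\delta|y-v_*|}.
\]
Fatou's lemma yields the first inequality with $\chi$ in place of $\one_A$, and hence for all Borel sets. The second one follows by comparing $A$ with the ball of the same volume centered at $v_*$.
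\end{proof}

\subsection{Compactness and equilibria}

For a function $g$ on $\R^3$, we use the customary notation $g_*=g(v_*)$, $g'=g(v')$, $g_*'=g(v_*')$. The map $(v,v_*,\sigma)\mapsto(v',v_*',z/|z|)$ is an involution which preserves $B$, the quantity $|v|^2+|v_*|^2$, and the measure $\mathrm dv\rd v_*\rd\sigma$. Let
\[
Q_1^+(g)(v)=\frac1{4\pi}\iint g'g_*'\rd\sigma\rd v_*
\]
be the gain term for the constant kernel. We use the regularity theorem for the gain term in the following form (see \cite{Lions,BD}).

\begin{thm}\label{gain}
If $|g|\leq K$ and $g$ vanishes for $|v|>K$, then the norm of $Q_1^+(g)$ in $H^1(\R^3)$ is bounded by a constant depending only on $K$.
\end{thm}

The quadratic map $Q_1^+$ is Lipschitz on bounded subsets of $L^1$. By truncation and Rellich's theorem, it therefore maps any tight family of probability densities which is bounded in some $L^p$, $p>1$, to a relatively compact subset of $L^1$.

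We also recall two facts about Maxwellians, that is, Gaussian densities with scalar covariance (see \cite{CIP,Villani}). First, a probability density $g$ of finite energy such that $g'g_*'=gg_*$ almost everywhere is a Maxwellian. Second, among the probability densities of given mean and energy, the Maxwellian is the unique minimizer of $H(g)=\int g\log g\rd v$.

Finally, the existence of a solution for all negative times is exploited through the following remark, which is proved by integrating from $s$ to $t$ and letting $s\to-\infty$.

\begin{lem}\label{ode}
Let $y$ be bounded and locally absolutely continuous on $(-\infty,0]$. If $y'\leq-\lambda y+\mu$ almost everywhere, for constants $\lambda>0$ and $\mu$, then $y\leq\mu/\lambda$.
\end{lem}

\section{Abstract Results}
\label{secabstract}

In this section the kernel is only assumed to satisfy (a) and (b). We define the solutions, state a hypothesis on their collision rate, and prove that this hypothesis forces them to be Maxwellians.

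\subsection{Definition of Ancient Solutions}

\begin{defs}\label{defancient}
An \emph{ancient solution of finite energy} is a weakly continuous family $(f_t)_{t\leq0}$ of Borel probability measures on $\R^3$ such that
\begin{itemize}
\item[(i)] $t\mapsto\int|v|^2f_t(\mathrm dv)$ is locally bounded;
\item[(ii)] for every $\varphi\in C_b^2(\R^3)$ and all $s<t\leq0$,
\[
\int\varphi\rd f_t-\int\varphi\rd f_s=\int_s^t\iint\mA\varphi(v,v_*)\,f_u(\mathrm dv)f_u(\mathrm dv_*)\rd u.
\]
\end{itemize}
\end{defs}

Momentum and energy are conserved. To see this, apply (ii) to $v_i\chi(v/R)$ and $|v|^2\chi(v/R)$, with $\chi$ a smooth cutoff, and let $R\to\infty$. By \eqref{Phibounds} and \eqref{taylor}, the integrands are dominated by $C(1+|z|^2)$, and they tend to zero pointwise. After a translation in $v$, we may thus assume that
\begin{equation}\label{normal}
\int v\rd f_t=0,\qquad\int|v|^2\rd f_t=E,\qquad\forall t\leq0.
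\end{equation}
If $E=0$, then $f_t$ is a Dirac mass. From now on we assume \eqref{normal} with $E>0$, and we denote by $M$ the Maxwellian with these moments.

\begin{prob}[Conjecture on eternal solutions]\label{problem}
Given an ancient solution of finite energy, show that $f_t=M\rd v$ for every $t\leq0$.
\end{prob}

\subsection{Hypothesis on the collision rate}

The collision frequency of the solution is
\[
\nu_t(v)=\int\Phi(|v-v_*|)\,f_t(\mathrm dv_*).
\]

\begin{defs}\label{hypH}
We say that an ancient solution satisfies the hypothesis $(H)$ if there exist $N<\infty$ and $\eta>0$ such that, for every $t\leq0$,
\begin{itemize}
\item[(H1)] $\nu_t(v)\leq N$, for every $v\in\R^3$;
\item[(H2)] $\displaystyle\iint\Phi(|z|)|z|^{-\eta}f_t(\mathrm dv)f_t(\mathrm dv_*)\leq N$.
\end{itemize}
\end{defs}

Condition (H1) allows us to separate the gain and loss terms. Condition (H2) says that collisions at small relative speed, which have little smoothing effect, are rare. Neither condition requires $f_t$ to have a density.

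\subsection{Rigidity of Ancient Solutions}

The solution of Problem \ref{problem} under $(H)$ requires three lemmas. Lemma \ref{tails} controls the large velocities and does not use $(H)$. Lemma \ref{density} shows that the solution has a density which is bounded in some $L^p$, and Lemma \ref{Htheorem} justifies the entropy identity.

\begin{lem}\label{tails}
Let $(f_t)$ be an ancient solution of finite energy. For every $q>2$ there exists $C$ such that
\begin{equation}\label{tailbound}
f_t(|v|\geq R)\leq CR^{-q},\qquad\forall R>0,\ \forall t\leq0.
\end{equation}
Moreover, if $\Phi(r)=r^\gamma$ with $-1\leq\gamma<0$, $E=1$ and $q=4$, then $C$ can be taken to depend only on $b$.
\end{lem}

\begin{proof}
Let $2\leq p<q$ be such that $\sup_t\int|v|^p\rd f_t<\infty$; the value $p=2$ is always admissible. Since $p-\gamma>2$,
\[
\kappa=\int_{\Sph}b\,\big[\cos^{p-\gamma}(\theta/2)+\sin^{p-\gamma}(\theta/2)\big]\rd\sigma<1.
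\]
Fix $\tau>0$ with
\begin{equation}\label{tau}
(4+2q)\tau<\min\{2,4+\gamma\}.
\end{equation}
Let $L\geq2(q+4)$ be an even integer, to be chosen below, and let $\zeta>0$. Define
\[
w(x)=\frac{x^L}{1+x^{2L}},\qquad y_R(t)=\int w(|v|/R)\rd f_t,\qquad m(R)=R^{-q}+\zeta R^{-p},
\]
and
\[
S=\sup_{R>0,\ t\leq0}\frac{y_R(t)}{m(R)}.
\]
Since $w(x)\leq x^p$, the number $S$ is finite. Our goal is to bound it independently of $\zeta$. Note that, for $\lambda\geq1$,
\begin{equation}\label{doubling}
m(\lambda R)\leq\lambda^{-p}m(R),\quad m(R/\lambda)\leq\lambda^qm(R),\quad w(\lambda^{\pm1}x)\leq\lambda^Lw(x).
\end{equation}

We begin with two consequences of the definition of $S$. As $w\geq1/4$ on $[1,e^{1/L}]$, the shell $\{e^{k/L}\leq|v|/R<e^{(k+1)/L}\}$, $k\in\mathbb Z$, has mass at most $4Sm(Re^{k/L})$. Summing over $k\geq0$, we obtain
\begin{equation}\label{shelltail}
f_t(|v|\geq R)\leq C_LSm(R).
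\end{equation}
On the same shell, with $x=|v|/R$, we have $w(x)\leq e^{1-|k|}$ and $|x^\gamma-1|\leq4L^{-1}(|k|+1)e^{4(|k|+1)/L}$. Summing over all $k$, and using \eqref{doubling} and $L\geq2(q+4)$, we find an absolute constant $C_0$ such that
\begin{equation}\label{freeze}
\int w(|v|/R)\,\big|(|v|/R)^\gamma-1\big|\rd f_t\leq\frac{C_0}{L}Sm(R),\qquad\forall R>0.
\end{equation}
We now fix $L$ so large that $2C_0/L\leq(1-\kappa)/4$ and $\tau(L-4)>q+4$.

Let $\varphi(v)=w(|v|/R)$, $\ell=R^{1-2\tau}$ and $\ell'=R^{1-\tau}$. In what follows, $R\to\infty$, and the constants and the terms $o(1)$ are independent of $t$, $\zeta$ and $S$. We split $y_R'=\iint\mA\varphi\rd f_t\rd f_t$ into the integrals $I_1$, $I_2$, $I_3$ over the regions where, respectively, both speeds are at most $\ell'$; one exceeds $\ell'$ and the other is at most $\ell$; one exceeds $\ell'$ and both exceed $\ell$.

In the first region, \eqref{taylor} and the bound $\|D^2\varphi(v)\|\leq CR^{-2}(|v|/R)^{L-2}$ give
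\[
I_1\leq CR^{-\tau(L-2)}=o(R^{\gamma-q}).
\]

In the third region, we use that
\[
|\mA\varphi|\leq C\Phi(|z|)\min\{1,|z|^2/R^2\}\leq C\max\{R^{-2},R^\gamma\}.
\]
We estimate the mass of $\{|v|>\ell\}$ once by $E\ell^{-2}$ and once by \eqref{shelltail}. By \eqref{doubling} and \eqref{tau}, this gives
\[
I_3\leq C\max\{R^{-2},R^\gamma\}R^{-2+4\tau}R^{2\tau q}Sm(R)=o(1)R^\gamma Sm(R).
\]

In the second region we may assume, by symmetry and at the cost of a factor $2$, that $|v|>\ell'$ and $|v_*|\leq\ell$. Then $\Phi(|z|)=(1+o(1))|v|^\gamma$. Write $a_1=\cos(\theta/2)$ and $a_2=\sin(\theta/2)$. By \eqref{geometry}, $|v'|$ differs from $a_1|v|$ by at most $2\ell$. Considering separately the cases $a_1|v|\geq\ell'$ and $a_1|v|<\ell'$, we get
\[
\varphi(v')\leq(1+o(1))\,w(a_1|v|/R)+(3R^{-\tau})^L,
\]
and the same holds for $v_*'$ with $a_2$. We discard the term $-\varphi(v_*)$. Since $f_t(|v_*|\leq\ell)=1-o(1)$ and $\int_{|v|\leq\ell'}|v|^\gamma\varphi\rd f_t\leq R^{-\tau(L-4)}$, it follows that
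\begin{multline*}
I_2\leq(1+o(1))\sum_{j=1}^2\int_{\Sph}b\int|v|^\gamma w(a_j|v|/R)\rd f_t\rd\sigma\\
-(1-o(1))\int|v|^\gamma w(|v|/R)\rd f_t+o(R^{\gamma-q}).
\end{multline*}
By \eqref{freeze} at the radius $R/a_j$, and by \eqref{doubling},
\[
\int|v|^\gamma w(a_j|v|/R)\rd f_t\leq\Big(1+\frac{C_0}L\Big)a_j^{\,p-\gamma}R^\gamma Sm(R).
\]
By \eqref{freeze} at the radius $R$, the last integral in the bound for $I_2$ is at least $R^\gamma(y_R-C_0L^{-1}Sm(R))$.

Adding the three contributions, and recalling that $y_R\leq Sm(R)$, we find $R_0\geq1$, independent of $\zeta$, such that
\[
y_R'\leq R^\gamma\Big[-y_R+\Big(\frac{1+\kappa}2S+1\Big)m(R)\Big],\qquad\forall R\geq R_0.
\]
Lemma \ref{ode} then gives $y_R/m(R)\leq(1+\kappa)S/2+1$ for $R\geq R_0$. For $R\leq R_0$ we have trivially $y_R/m(R)\leq R_0^q$. Since $S$ is finite, we conclude that
\[
S\leq\max\{R_0^q,\,2/(1-\kappa)\}.
\]
Letting $\zeta\to0$ in \eqref{shelltail}, we obtain \eqref{tailbound}.

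For the last assertion, observe that $p=3$ is admissible by what we have just proved. We repeat the argument with $p=3$, $q=4$ and $\tau=1/7$. Now $\kappa\leq\int b\,(a_1^3+a_2^3)\rd\sigma<1$ uniformly in $\gamma$, and all the error terms are uniform in $\gamma\in[-1,0)$. The size of the third moment does not enter the final bound, since it was only used to know that $S$ is finite.
\end{proof}

Under (H1), we may define the gain term as the finite measure
\[
Q_t^+(A)=\iint\int_{\Sph}B\,\one_A(v')\rd\sigma\,f_t(\mathrm dv)f_t(\mathrm dv_*).
\]
Its mass is at most $N$, and its second moment is at most $NE$. Condition (ii) of Definition \ref{defancient} becomes the identity of measures
\begin{equation}\label{strong}
f_t-f_s=\int_s^t(Q_u^+-\nu_uf_u)\rd u.
\end{equation}

\begin{lem}\label{density}
If $(H)$ holds, then there exists $p>1$ such that $f_t$ and $Q_t^+$ have densities which are bounded in $L^p(\R^3)$, uniformly in $t\leq0$.
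\end{lem}

\begin{proof}
Regarded as a linear equation with given $Q^+$ and bounded $\nu$, equation \eqref{strong} has a unique solution, by Gronwall's lemma. Hence
\[
f_t=e^{-\int_s^t\nu}f_s+\int_s^te^{-\int_u^t\nu}\,Q_u^+\rd u.
\]
Let $R\geq1$. By \eqref{Phibounds} and \eqref{normal}, we have $\nu_t\geq\lambda:=cR^{-4}$ on $\{|v|\leq R\}$. Letting $s\to-\infty$, we obtain
\begin{equation}\label{duhamel}
\one_{\{|v|\leq R\}}f_t\leq\int_{-\infty}^te^{-\lambda(t-u)}Q_u^+\rd u.
\end{equation}

Let $\delta=R^{-6/\eta}$. By (H2), the collisions with $|z|<\delta$ contribute to $Q_u^+$ a measure of mass at most $N\delta^\eta=NR^{-6}$. The remaining part of $Q_u^+$ is bounded by
\begin{equation}\label{farpart}
4\pi\|b\|_\infty\iint_{|z|\geq\delta}\Phi(|z|)\,\omega_{v,v_*}\,f_u(\mathrm dv)f_u(\mathrm dv_*).
\end{equation}
Thus \eqref{duhamel} and \eqref{normal} show that $f_t\leq e_t+g_t$, where $e_t$ is a measure of mass at most $CR^{-2}$, and $g_t$ is a superposition, of total mass at most $CR^4$, of uniform measures on spheres of diameter at least $\delta$.

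We insert this bound for the factor $f_t(\mathrm dv)$ in \eqref{farpart}, taken at time $t$. For $e_t$ we use (H1). For $g_t$ we use Lemma \ref{spheres}, together with $\Phi(|z|)\leq C\delta^{-2}$ for $|z|\geq\delta$. The result is
\[
Q_t^+(A)\leq CR^{-2}+CR^{4+24/\eta}|A|^{2/3},\qquad\forall R\geq1.
\]
Optimizing in $R$, we get $Q_t^+(A)\leq C|A|^{3\beta}$ for some $\beta\in(0,1/3)$. Then \eqref{duhamel} gives $f_t(A)\leq ER^{-2}+CR^4|A|^{3\beta}$, and hence $f_t(A)\leq C|A|^\beta$.

Both measures therefore have densities $h$, bounded in $L^1$, such that $\int_Ah\leq C|A|^\beta$ for all $A$. Taking $A=\{h>k\}$, we find that $|\{h>k\}|\leq Ck^{-1/(1-\beta)}$. This proves the lemma for any $1<p<1/(1-\beta)$.
\end{proof}

From now on we identify these measures with their densities. The entropy dissipation of a density $g$ is
\[
D(g)=\frac14\iiint B\,(g'g_*'-gg_*)\log\frac{g'g_*'}{gg_*}\rd\sigma\rd v_*\rd v\geq0.
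\]

\begin{lem}\label{Htheorem}
If $(H)$ holds, then $H(f_t)$ is bounded on $(-\infty,0]$ and
\[
H(f_t)+\int_s^tD(f_u)\rd u=H(f_s),\qquad\forall s<t\leq0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{density} and \eqref{normal}, $\int f_t|\log f_t|\rd v$ is bounded. By \eqref{strong}, we may choose a version of $f$ which is absolutely continuous in time for almost every $v$. Let $f^\varepsilon=f+\varepsilon e^{-|v|^2}$, with $0<\varepsilon<1$. Then
\[
|\log f^\varepsilon|\leq\log(1+f)+|v|^2+|\log\varepsilon|.
\]
The right-hand side is integrable against $Q^+$ and $\nu f$, uniformly in time, by Lemma \ref{density} and H\"older's inequality. The chain rule thus gives
\[
H(f_t^\varepsilon)-H(f_s^\varepsilon)=\int_s^t\!\!\int Q^+\log f^\varepsilon\rd v\rd u-\int_s^t\!\!\int\nu f\log f^\varepsilon\rd v\rd u.
\]
As $\varepsilon\downarrow0$, the left-hand side and the last term converge to the corresponding finite quantities for $f$. By monotone convergence, $Q^+\log f$ is then integrable on $(s,t)\times\R^3$, and the identity holds with $\varepsilon=0$. All the integrals being absolutely convergent, the usual symmetrization is legitimate, and it gives $\int(Q^+-\nu f)\log f\rd v=-D(f)$ for almost every time.
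\end{proof}

We can now prove the main result of this section. Since the entropy is bounded, its dissipation vanishes along a sequence of times tending to $-\infty$. Along this sequence the solution converges strongly to a Maxwellian, and Lemma \ref{tails} guarantees that no energy is lost in the limit. The entropy is therefore already minimal at $t=-\infty$.

\begin{thm}\label{rigidity}
Let the kernel satisfy {\rm(a)} and {\rm(b)}. If an ancient solution of finite energy satisfies the hypothesis $(H)$, then $f_t=M$ for every $t\leq0$.
\end{thm}

\begin{proof}
By Lemma \ref{Htheorem}, there exist times $t_n\to-\infty$ such that $D(g_n)\to0$, where $g_n=f_{t_n}$. Let $G_n=|g_n'g_{n*}'-g_ng_{n*}|$. From the inequality $(x-y)\log(x/y)\geq4(\sqrt x-\sqrt y)^2$ and the Cauchy--Schwarz inequality,
\[
\iiint\min\{B,1\}\,G_n\rd\sigma\rd v_*\rd v\leq CD(g_n)^{1/2}\to0.
\]
By \eqref{normal} and Lemma \ref{density}, the sequence $(G_n)$ is tight and bounded in $L^p$. Since $B>0$ almost everywhere, it follows that $G_n\to0$ in $L^1(\R^3\times\R^3\times\Sph)$.

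In particular, $g_n-Q_1^+(g_n)\to0$ in $L^1$. By the consequence of Theorem \ref{gain} noted above, a subsequence of $(g_n)$ converges in $L^1$ to a probability density $g$. This density satisfies $g'g_*'=gg_*$ almost everywhere. By Lemma \ref{tails}, it has mean zero and energy $E$. Hence $g=M$.

The bounds in $L^p$ and on the energy also imply that $H(g_n)\to H(M)$ along the subsequence. As the entropy is nonincreasing, $H(f_t)\leq H(M)$ for every $t\leq0$. Since $M$ is the unique minimizer of $H$ under the constraints \eqref{normal}, we conclude that $f_t=M$.
\end{proof}

\section{Application to Bounded and Weakly Soft Kernels}
\label{secapplication}

We now show that the hypothesis $(H)$ holds for every ancient solution of finite energy with $E>0$, in the two cases announced in the Introduction. We refer to them as
\begin{itemize}
\item the \emph{bounded case}, in which $\Phi$ is bounded;
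\item the \emph{power case}, in which $\Phi(r)=r^\gamma$ for $r>0$, with $-1\leq\gamma<0$.
\end{itemize}
In the power case, $\gamma$ will later be taken close to zero. There we also assume that $E=1$, which is achieved by rescaling velocity and time. With this normalization, all the constants of the power case depend only on $b$, thanks to the last assertion of Lemma \ref{tails}.

Write $\jx=(1+|x|^2)^{1/2}$, and let $B_x$ be the ball of center $x$ and radius $\jx/4$. By Lemma \ref{tails},
\begin{equation}\label{localmass}
f_t(B_x)\leq C\jx^{-4}.
\end{equation}
The same lemma bounds the third moment, so that
\[
\int|v-x|^2\rd f_t=E+|x|^2,\qquad\int|v-x|^3\rd f_t\leq C(E+|x|^2)^{3/2}.
\]
By H\"older's inequality, the mass of $\{|v-x|^2\geq E/2\}$ is then bounded below. Hence there exist $c_0>0$, $r_0\in(0,1]$ and $R_1<\infty$ such that
\begin{equation}\label{spread}
f_t\{v_*:|v_*-x|\geq r_0,\ |v_*|\leq R_1\}\geq c_0,\qquad\forall x\in\R^3,\ \forall t\leq0.
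\end{equation}

For $x\in\R^3$, $0<r\leq r_0$ and $0<\alpha\leq1$, consider the regularized Riesz potential
\[
U(t)=\int\varphi\rd f_t,\qquad\varphi(v)=(r^2+|v-x|^2)^{-\alpha/2}.
\]
We also set
\[
\rho=(r^2+|v-x|^2+|v_*-x|^2)^{1/2},\qquad\widetilde\Phi=\Phi(|z|)\min\{1,|z|/\rho\}^2.
\]
The point of the next lemma is that the term which can increase $U$ carries the factor $\alpha$, whereas the damping does not.

\begin{lem}\label{potential}
There exist $C,c_1>0$, independent of $x$, $r$ and $\alpha$, such that, for almost every $t\leq0$,
\[
U'\leq C\alpha\iint\widetilde\Phi\,\rho^{-\alpha}\rd f_t\rd f_t-c_1\jx^\gamma\Big(U-\frac2{r_0}\Big).
\]
\end{lem}

\begin{proof}
Suppose first that $|z|\leq\rho/4$. With $V=(v+v_*)/2$, we have $\rho^2=r^2+2|V-x|^2+|z|^2/2$. It follows that $(r^2+|y-x|^2)^{1/2}\geq\rho/2$ for all $y$ in the ball with diameter $[v,v_*]$. On this ball $\|D^2\varphi\|\leq C\alpha\rho^{-\alpha-2}$, and \eqref{taylor} gives $\mA\varphi\leq C\alpha\widetilde\Phi\rho^{-\alpha}$.

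Suppose now that $|z|>\rho/4$, so that $\Phi(|z|)\leq16\widetilde\Phi$. By Newton's theorem, the mean of $|y-x|^{-1}$ over a sphere of radius $|z|/2$ is at most $2/|z|$. Using Jensen's inequality, we obtain
\[
\int_{\Sph}b\,\varphi(v')\rd\sigma\leq\Big(\int_{\Sph}\frac{b\rd\sigma}{|v'-x|}\Big)^\alpha\leq\big(32\pi\|b\|_\infty\big)^\alpha\rho^{-\alpha}\leq(1+C\alpha)\rho^{-\alpha}.
\]
The same bound holds for $v_*'$. Since $\varphi(v_*)\geq\rho^{-\alpha}$, we have, in all cases,
\begin{equation}\label{pointwise}
\mA\varphi\leq C\alpha\widetilde\Phi\rho^{-\alpha}-\tfrac12\Phi(|z|)\big(\varphi(v)-\rho^{-\alpha}\big)\one_{\{|z|>\rho/4\}}.
\end{equation}

As $\varphi(v)\geq\rho^{-\alpha}$, we may restrict the last term to the pairs for which $|v-x|\leq r_0/2$ and $v_*$ belongs to the set in \eqref{spread}. For such pairs, $|z|\geq|v_*-x|/2$ and $\rho\leq3|v_*-x|/2$, so that $|z|>\rho/4$. Moreover, $\Phi(|z|)\geq c\jx^\gamma$ by \eqref{Phibounds}, and $\rho^{-\alpha}\leq2/r_0$. Since also $\varphi(v)\leq2/r_0$ when $|v-x|>r_0/2$, we have, for each such $v_*$,
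\[
\int_{|v-x|\leq r_0/2}\big(\varphi(v)-\rho^{-\alpha}\big)f_t(\mathrm dv)\geq\max\Big\{U-\frac2{r_0},\,0\Big\}.
\]
The lemma follows by integrating \eqref{pointwise} and using \eqref{spread}.
\end{proof}

In the bounded case, this leads to a linear differential inequality.

\begin{prop}\label{boundedcase}
In the bounded case, the hypothesis $(H)$ holds.
\end{prop}

\begin{proof}
Condition (H1) is obvious. If $v_*\notin B_x$, then $\rho^{-\alpha}\leq4$. If $v_*\in B_x$, we use $\rho^{-\alpha}\leq\varphi(v)$ and \eqref{localmass}. Since $\widetilde\Phi$ is bounded and $\gamma>-4$, Lemma \ref{potential} yields
\[
U'\leq(C\alpha-c_1)\jx^\gamma U+C.
\]
Fix $\alpha$ so that $C\alpha\leq c_1/2$. As $U\leq r^{-\alpha}$, Lemma \ref{ode} applies and gives $U\leq C\jx^4$, uniformly in $r$. Letting $r\to0$, we obtain
\[
\int|v-x|^{-\alpha}f_t(\mathrm dv)\leq C\jx^4.
\]
We integrate this inequality with respect to $f_t(\mathrm dx)$. The fourth moment is bounded, by Lemma \ref{tails}, and (H2) follows with $\eta=\alpha$.
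\end{proof}

In the power case the inequality is superlinear, and Lemma \ref{ode} is replaced by a continuity argument in the regularization parameter $r$.

\begin{prop}\label{powercase}
There exists $\gamma_0>0$, depending only on $b$, such that the hypothesis $(H)$ holds in the power case whenever $-\gamma_0\leq\gamma<0$.
\end{prop}

\begin{proof}
Let $\beta=|\gamma|/\alpha$, and suppose that $\beta\leq1/2$. We have $\widetilde\Phi\leq\rho^\gamma\leq\varphi(v_*)^\beta$. Outside $B_x$, $\varphi^\beta\leq4\jx^\gamma$. On $B_x$ we use H\"older's inequality and \eqref{localmass}. This gives
\[
\int\varphi^\beta\rd f_t\leq4\jx^\gamma+f_t(B_x)^{1-\beta}U^\beta\leq C\jx^\gamma(1+U^\beta).
\]
Since $\rho^{-\alpha}\leq\varphi(v)$, Lemma \ref{potential} yields
\begin{equation}\label{riccati}
U'\leq\jx^\gamma\big[C_1\alpha U(1+U^\beta)-c_1U+C_1\big],
\end{equation}
where $C_1$ and $c_1$ depend only on $b$. We choose, in this order,
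\[
\alpha=\min\Big\{1,\frac{c_1}{6C_1}\Big\},\quad K=\max\Big\{2,\frac1{r_0},\frac{2(C_1+1)}{c_1}\Big\},\quad\gamma_0=\frac{\alpha\log2}{\log(2K)}.
\]
For $|\gamma|\leq\gamma_0$ we then have $\beta\leq1/2$ and $(2K)^\beta\leq2$. Hence the bracket in \eqref{riccati} is at most $-1$ whenever $K\leq U\leq2K$.

Fix $x$, and let $\overline U(r)=\sup_{t\leq0}U(t)$. We claim that $\overline U(r)\notin(K,2K]$. Otherwise, we would have $U\leq2K$ at all times and $U(t_0)>K$ for some $t_0$. By \eqref{riccati}, this would imply that $U(t)\geq U(t_0)+\jx^\gamma(t_0-t)$ for all $t\leq t_0$, which is a contradiction.

The function $\overline U$ is continuous on $(0,r_0]$, since $\varphi$ depends continuously on $r$ in the supremum norm. Moreover, $\overline U(r_0)\leq r_0^{-\alpha}\leq K$. Therefore $\overline U\leq K$ on $(0,r_0]$. Letting $r\to0$, we conclude that
\[
\int|v-x|^{-\alpha}f_t(\mathrm dv)\leq K,\qquad\forall x\in\R^3,\ \forall t\leq0.
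\]
As $|\gamma|\leq\alpha/2$, conditions (H1) and (H2) hold with $\eta=\alpha/2$ and $N=1+K$.
\end{proof}

These two propositions, together with the results of Section \ref{secabstract}, solve Problem \ref{problem} for both families of kernels.

\begin{thm}\label{main}
Let $b$ satisfy {\rm(a)}, and let $\gamma_0=\gamma_0(b)>0$ be given by Proposition \ref{powercase}. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\Phi$ is bounded and satisfies {\rm(b)}; for instance, $\Phi(r)=(1+r)^\gamma$ with $-4<\gamma<0$;
\item[(ii)] $\Phi(r)=r^\gamma$ with $-\gamma_0\leq\gamma<0$.
\end{itemize}
Then every ancient solution of finite energy is independent of time, and it is either a Maxwellian or a Dirac mass.
\end{thm}

\begin{proof}
After a translation, \eqref{normal} holds. If $E=0$, the solution is a Dirac mass. If $E>0$, then $(H)$ holds by Proposition \ref{boundedcase} in case (i), and by Proposition \ref{powercase}, after rescaling, in case (ii). The conclusion follows from Theorem \ref{rigidity}.
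\end{proof}

\begin{rmk}
For $\Phi(r)=r^\gamma$ with $-2\leq\gamma<-\gamma_0$, Lemma \ref{tails} and Theorem \ref{rigidity} still apply. In this range, every ancient solution of finite energy has uniformly bounded moments of all orders, and it is a Maxwellian provided that $\sup_{t,x}\int|v-x|^{-\alpha}f_t(\mathrm dv)<\infty$ for some $\alpha>|\gamma|$. We have not been able to remove this last condition.
\end{rmk}

\end{document}
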